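\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\usepackage[left=1.2in,right=1.2in]{geometry}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\Lgen}{\mathcal{L}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{{\bf Well-Posedness by Noise for\\ Scalar Conservation Laws\\ with Discontinuous Flux}}
\author{Claude}
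\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study scalar conservation laws on $\R^n$ perturbed by a spatially constant transport noise. The flux $F(t,x,u)$ is $C^2$ in $u$, but in $(t,x)$ it is only bounded and measurable, with a divergence that is a measure. We prove that entropy solutions with values in an invariant interval exist and are pathwise unique. They are the strong limit of vanishing viscosity, and of every approximation of the flux that respects these bounds. No Sobolev or $BV$ regularity, choice of interface condition, or genuine nonlinearity is required. We also remove the Sobolev assumption on the velocity from the theory of the stochastic quasilinear transport equation.
\end{abstract}

\section{Introduction and Motivation}

The subject of this paper is the stochastic scalar conservation law
\begin{equation}\label{eq:scl}
\begin{aligned}
&\partial_t u+\Div\big(F(t,x,u)\big)+\nabla u\circ\dot W=0,\\
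&u|_{t=0}=u_0,
\end{aligned}
\end{equation}
on $[0,T]\times\R^n$. The unknown $u$ takes values in $[0,1]$. The flux $F(t,x,\xi)\in\R^n$ is regular in $\xi$, but may be very rough in $(t,x)$. The noise is of Stratonovich type, and $W$ is an $n$-dimensional Wiener process on a filtered space $(\Omega,\mathcal F,\mathcal F_t,\P)$ satisfying the usual conditions.

For a smooth flux, the deterministic equation
\begin{equation}\label{eq:det}
\partial_t u+\Div\big(F(t,x,u)\big)=0
\end{equation}
is well-posed in Kruzhkov's class of entropy solutions \cite{Kru}. In models of traffic, sedimentation and flow in porous media the flux is discontinuous in $x$, and the theory breaks down for two separate reasons.

The first is the presence of {\it interfaces}, where $\Div_xF$ has a singular part. Even for one jump in one dimension, there can be infinitely many $L^1$-contractive semigroups, each corresponding to a different interface condition \cite{AMV,AKR}. In several dimensions, Panov \cite{Pan} proved existence for non-degenerate fluxes whose divergence is a measure. The uniqueness results need more structure, such as piecewise regularity \cite{AM} or $SBV$ regularity and genuine nonlinearity \cite{CDDG}, together with a choice of interface condition.

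The second is {\it mixing}. It already occurs when $F=V(t,x)u$ with $V$ bounded and divergence free. Below the Sobolev and $BV$ classes of DiPerna/Lions \cite{DL} and Ambrosio \cite{Amb}, uniqueness fails \cite{Dep}, and neither smoothing $V$ nor vanishing viscosity selects a solution \cite{CCS}.

For linear equations, Flandoli/Gubinelli/Priola \cite{FGP} showed that the noise in (\ref{eq:scl}) restores uniqueness for H\"older velocities, and integrability is now known to suffice \cite{FF,BFGM}. The extension to velocities that depend on the solution was raised as a problem in \cite{FGP}. The closest result that we know of is due to Gess/Maurelli \cite{GM}. They proved well-posedness of entropy solutions to
\begin{equation}\label{eq:transport}
\partial_tu+b(t,x,u)\cdot\nabla u+\nabla u\circ\dot W=0
\end{equation}
for bounded autonomous $b$ with $W^{1,1}_\loc$ regularity in $x$ and $\Div_xb\in L^p$, $p>n$. In their theorem, as in the linear result of \cite{AF}, the noise compensates for an unbounded divergence. The Sobolev assumption, however, excludes both interfaces and the mixing examples. (For nonlinear results with a spatially rough noise, which acts by a different mechanism, see \cite{GLP} and its references.)

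This leaves the question of whether noise gives a Kruzhkov theory for fluxes with no Sobolev regularity. We answer it for bounded fluxes whose divergence is a measure. Write $b=\partial_\xi F$ and $g=\Div_xF$, and assume:
\begin{itemize}
\item[(H1)] $F:[0,T]\times\R^n\times\R\to\R^n$ is Borel and $C^2$ in $\xi$, and $F$, $b$, $\partial_\xi b$ are bounded.
\item[(H2)] $\Div_xb$ is a measure in $(t,x,\xi)$, finite on bounded sets.
\item[(H3)] $g(\cdot,\cdot,0)=g(\cdot,\cdot,1)=0$.
\end{itemize}
Condition (H3) says that the constants $0$ and $1$ are solutions. Only $\xi\in[0,1]$ matters, so the flux can be cut off for large $\xi$. A typical example is $F=V(t,x)h(u)$, where $h\in C^2$, $h(0)=h(1)=0$, and $V$ is any bounded field with measure divergence. This includes all bounded $BV$ fields and all bounded divergence-free fields. Entropy solutions are defined in Section \ref{sec:def}.

\begin{thm}\label{thm:main}
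Assume (H1)--(H3). For every measurable $u_0:\R^n\to[0,1]$, equation (\ref{eq:scl}) has exactly one entropy solution on the given stochastic basis. It is adapted to the filtration of $W$. Any two entropy solutions satisfy, almost surely and for almost every $t$,
\begin{equation}\label{eq:contraction}
\|(u(t)-v(t))^+\|_{L^1}\leq\|(u_0-v_0)^+\|_{L^1}.
\end{equation}
\end{thm}

The next result shows that this uniqueness does not come from an interface condition built into the definition.

\begin{thm}\label{thm:stability}
Let $F$ and $F_j$ satisfy (H1)--(H3), with the bounds in (H1) and (H2) uniform in $j$. Suppose that $F_j\to F$ and $u_{0,j}\to u_0$ in $L^1_\loc$, where $0\le u_{0,j}\le1$, and let $0\leq\kappa_j\to0$. Let $u_j$ solve
\[
\partial_tu_j+\Div\big(F_j(t,x,u_j)\big)+\nabla u_j\circ\dot W=\kappa_j\Delta u_j,\qquad u_j|_{t=0}=u_{0,j},
\]
in the entropy sense if $\kappa_j=0$, and in the mild sense of Section \ref{sec:existence} otherwise. Then $u_j$ converges to the entropy solution of (\ref{eq:scl}) in $L^1(\Omega\times[0,T]\times B)$, for every ball $B$.
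\end{thm}

For example, let $n=1$, $u_{0,j}=\frac12$, $\kappa_j=0$ and $F_j=(1-\frac12\beta(jx))u(1-u)$, where $\beta$ is a bump function equal to $1$ near the origin. By Theorem \ref{thm:stability}, $u_j\to\frac12$. Without noise this is false: the flux through the origin never exceeds $\frac18$, while the constant solution carries the flux $\frac14$. The deterministic equation retains the vanishing bottleneck as a constraint (see \cite{CG}).

The same proof applies to (\ref{eq:transport}).

\begin{thm}\label{thm:transport}
Let $b(t,x,\xi)$ be Borel and $C^1$ in $\xi$, and let $\Div_xb$ be a function which is continuous in $\xi$. Suppose that for each $M$, the fields $b$ and $\partial_\xi b$ are bounded on $\{|\xi|\le M\}$, and that for some $p,q\in[1,\infty]$
\[
\sup_{|\xi|\leq M}|\Div_xb|\in L^\infty+L^q_t(L^p),\qquad\frac2q+\frac np<2.
\]
Then (\ref{eq:transport}) has exactly one bounded entropy solution for each $u_0\in L^\infty$.
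\end{thm}

Compared with \cite{GM}, the Sobolev regularity in $x$ is removed, and $p>n$ becomes $p>n/2$ in the autonomous case. We do use one derivative of $b$ in $\xi$, which is not assumed there.

The proofs are built on an idea of Punshon-Smith \cite{PS} for the linear stochastic continuity equation. He applies a Zvonkin transformation \cite{Zvo,FGP} with damping $\lambda$, which exchanges the rough drift for a Sobolev diffusion coefficient $\sigma$. After regularization, the It\^o correction combines with the second order terms into a commutator that involves only $(\sigma(x)-\sigma(y))^{\otimes2}$. He then sends $\lambda\to\infty$ to recover the renormalized form of the {\it original} equation. This last step is what makes the method suitable for nonlinear problems. Each level $\xi$ needs its own transformation, and the dependence on $\xi$ destroys the sign of the entropy dissipation. The resulting error is of size $\lambda^{-1/2}$, and so it vanishes in the limit.

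Interfaces require a further idea, since $g$ then acts as a measure-valued velocity in the $\xi$ direction. We remove it by a second transformation, of the variable $\xi$. The diffusion coefficient that this produces has only half a derivative in $x$. That is exactly enough, provided we regularize in $\xi$ at a scale which is a large fixed multiple of the scale in $x$. The kinetic formulation that we use is from \cite{LPT,Dal}. The reduction of generalized solutions goes back to \cite{DiP,Per}, and the doubling of $x$ and $\xi$ at two scales follows Debussche/Vovelle \cite{DV}.

We do not know whether (H2) can be dropped. One should not expect fluxes of negative regularity to be admissible, since the characteristics of the linear problem may then fail to be pathwise unique \cite{HR}. In view of \cite{GGS}, one should also not expect a unique zero-noise limit.

\subsection{Overview}

Section \ref{sec:prelim} derives the kinetic form and defines entropy solutions. Section \ref{sec:kato} proves Kato's inequality, which is the main step. There we construct the two transformations, prove two regularization lemmas, and then double the variables and send $\lambda\to\infty$. Section \ref{sec:wp} deduces uniqueness, stability and existence. Two standard facts are recorded in the Appendix.

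\section{Preliminaries}\label{sec:prelim}

\subsection{Kinetic Form}

To treat (\ref{eq:scl}) and (\ref{eq:transport}) together, we consider the balance law
\begin{equation}\label{eq:balance}
\partial_tu+\Div\big(F(t,x,u)\big)+\nabla u\circ\dot W=S(t,x,u)+\kappa\Delta u,\qquad\kappa\in[0,1].
\end{equation}
From now on we assume (H1), (H2) and the following extension of (H3).
\begin{itemize}
\item[(H3$'$)] $S$ is Borel and $C^1$ in $\xi$, the function $\bar S:=\sup_\xi(|S|+|\partial_\xi S|)$ belongs to $L^\infty+L^q_t(L^p)$ with $\frac2q+\frac np<2$, and $g=S$ at $\xi=0$ and at $\xi=1$.
\end{itemize}
When $\kappa=0$, the choice $S=0$ gives (\ref{eq:scl}), and the choice $S=g$ gives (\ref{eq:transport}).

Suppose for the moment that $u$ and the coefficients are smooth in $x$, and set $f=\1_{\xi<u}$. We have $\nabla f=\delta_{\xi=u}\nabla u$ and $\partial_\xi f=-\delta_{\xi=u}$. Multiplying (\ref{eq:balance}) by $\delta_{\xi=u}$ therefore gives
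\[
\partial_tf+b\cdot\nabla f+(S-g)\partial_\xi f+\nabla f\circ\dot W=\kappa\Delta f+\partial_\xi m,\qquad m=\kappa|\nabla u|^2\delta_{\xi=u}.
\]
Since $\Div_xb=\partial_\xi g$, the It\^o form of this equation is
\begin{equation}\label{eq:kinetic}
\partial_tf+\Div(bf)+S\partial_\xi f-(\tfrac12+\kappa)\Delta f+\nabla f\cdot\dot W=\partial_\xi(m+fg).
\end{equation}
For $\kappa=0$, the entropy inequalities amount to (\ref{eq:kinetic}) holding with some measure $m\geq0$. The one term that needs interpretation for a rough flux is $fg$. We define it by averaging $f$ in $x$, in the manner of Vol'pert \cite{Vol}.

\subsection{Notation and Definitions}\label{sec:def}

The operators $\nabla$, $\Div$ and $\Delta$ act in the space variable, and we sum over repeated indices. An integral with no measure shown is a Lebesgue integral in all the variables other than $\omega$. The pairing of functions on $\R^{n+1}$ is written $\langle\,,\rangle$, and $L^q_t(L^p)=L^q([0,T];L^p(\R^n))$.

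Fix smooth, even, non-negative functions $\eta$ on $\R^n$ and $\psi$ on $\R$, with unit integral and support in the unit ball. Their usual rescalings are $\eta_\ep$ and $\psi_\delta$. We write $h^r=\eta_r\star h$ for mollification in $x$.

By (H2) and (H3$'$), $g=S(\cdot,\cdot,0)+\int_0^\xi\Div b$ is a measure in $(t,x,\xi)$, finite on bounded sets. For each test function $\Psi$, the $(t,\xi)$-marginal of $\Psi g$ is the function $-\int F\cdot\nabla\Psi\,\dee x$. Hence $|g|$ does not charge any set of the form $\{(t,\xi)\in E\}$ with $E$ Lebesgue null. In particular, for $h\in L^\infty$ the mollification $h^r$ is well defined $|g|$-almost everywhere.

A {\it kinetic function} is a measurable $f:\R^n\times\R\to[0,1]$ which is non-increasing in $\xi$, equals $1$ for $\xi<0$, and equals $0$ for $\xi>1$. These functions form a convex, weak-$*$ closed subset of $L^\infty$.

\begin{definition}\label{def:sol}
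A {\it generalized solution} to (\ref{eq:balance}), with a kinetic function $f_0$ as data, is a progressively measurable process $f$ with values in the kinetic functions such that:
\begin{itemize}
\item[(i)] As $r\to0$, $f^r$ converges weak-$*$ in $L^\infty(\P\otimes|g|)$. We call the limit $\tilde f$.
\item[(ii)] There is a random Radon measure $m\geq0$ on $[0,T)\times\R^n\times[0,1]$ such that, for each $\Psi\in C_c^\infty([0,T)\times\R^{n+1})$, almost surely
\begin{equation}\label{eq:weak}
\begin{aligned}
&\langle f_0,\Psi(0)\rangle+\int f\Big(\partial_t\Psi+(\tfrac12+\kappa)\Delta\Psi+b\cdot\nabla\Psi+\partial_\xi(S\Psi)\Big)\\
&\hspace{.6in}+\int_0^T\langle f,\nabla\Psi\rangle\cdot\dee W=\int\partial_\xi\Psi\,\dee(m+\tilde fg).
\end{aligned}
\end{equation}
\end{itemize}
A process $u$ with values in $[0,1]$ is an {\it entropy solution} if $\1_{\xi<u}$ is a generalized solution with data $\1_{\xi<u_0}$. Other bounded intervals are reduced to $[0,1]$ by an affine change of $\xi$.
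\end{definition}

If $g\in L^1_\loc$, then (i) holds with $\tilde f=f$, and this is the usual kinetic formulation of Kruzhkov's conditions. In general, the noise makes (i) automatic; see Remark \ref{rem:trace}.

We will use two consequences of the definition. First, let $\Psi(\omega,t,x,\xi)$ be bounded and measurable, vanish outside a fixed compact set, and have a fixed modulus of continuity in $x$. Then $(\Psi f)^r-\Psi f^r\to0$ uniformly, so that
\begin{equation}\label{eq:trace}
\E\int\Psi fg^r=\E\int(\Psi f)^r\,\dee g\longrightarrow\E\int\Psi\tilde f\,\dee g.
\end{equation}
Second, take $\Psi=\varphi(t,x)\xi\beta(\xi)$ in (\ref{eq:weak}), with $\varphi\geq0$ and $\beta=1$ near $[0,1]$. Since $0\leq f,\tilde f\leq1$, It\^o's isometry gives
\begin{equation}\label{eq:mass}
\E\,m(Q)^2\leq C\qquad\text{for compact }Q\subset[0,T)\times\R^{n+1}.
\end{equation}
Here $C$ depends only on $Q$, $\|b\|_{L^\infty}$, and the local masses of $|g|$ and $\bar S$.

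\section{Kato's Inequality for Rough Flux}\label{sec:kato}

Throughout this section $\kappa=0$. Our aim is the following inequality.

\begin{thm}\label{thm:kato}
Let $f_1,f_2$ be generalized solutions driven by the same $W$. Set $\varrho=\E[f_1(1-f_2)]$ and $\varrho_0=f_{1,0}(1-f_{2,0})$. Then for every non-negative $\varphi\in C^\infty_c([0,T)\times\R^n)$,
\begin{equation}\label{eq:kato}
\int\varrho_0\,\varphi(0)+\int\varrho\,\Big(\partial_t\varphi+\tfrac12\Delta\varphi+b\cdot\nabla\varphi+\varphi\,\partial_\xi S\Big)\geq0.
\end{equation}
\end{thm}

Fix $\varphi$, and let $\mathcal O=B\times(-1,2)$, where the open ball $B$ contains the unit neighborhood of the spatial support of $\varphi$. We will only use (\ref{eq:weak}) for test functions supported in $[0,T)\times\mathcal O$. We may therefore multiply $F$ and $S$ by a function in $C_c^\infty(\R^{n+1})$ which equals $1$ near $\overline{\mathcal O}$, and we keep the notation $F,b,g,S$ for the resulting coefficients. For the rest of the section they have compact support, (H1) holds, $\bar S\in L^1$, and $\Div b$ is a finite measure. In particular
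\begin{equation}\label{eq:g-bound}
\Big\|\sup_\xi|g^r|\Big\|_{L^1_{t,x}}\leq\|\Div b^r\|_{L^1}\lesssim1.
\end{equation}
Implicit constants may depend on the coefficients and on $\varphi$. They do not depend on the parameters $r,\ep,\delta,A,\lambda$.

\subsection{Two Associated Parabolic Problems}

Let $P_t=e^{t\Delta/2}$, and for $\lambda\geq0$ put
\[
G_\lambda h(t)=\int_t^Te^{-\lambda(\tau-t)}P_{\tau-t}h(\tau)\,\dee\tau.
\]
The properties of $G_\lambda$ that we need are listed in Lemma \ref{lem:heat}. With $\xi$ as a parameter, define a vector field $U$ and a scalar $w$ by
\begin{equation}\label{eq:Uw}
U=G_\lambda(b+b\cdot\nabla U),\qquad w=-\Div G_\lambda F.
\end{equation}
The two transformations are
\[
\phi(t,x,\xi)=x+U(t,x,\xi),\qquad\theta(t,x,\xi)=\xi+w(t,x,\xi).
\]
They are chosen so that
\begin{equation}\label{eq:pdes}
\partial_t\phi+\tfrac12\Delta\phi+b\cdot\nabla\phi=\lambda U,\qquad\partial_tw^r+\tfrac12\Delta w^r=\lambda w^r+g^r.
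\end{equation}

\begin{lem}\label{lem:small}
For large $\lambda$, (\ref{eq:Uw}) has a solution which vanishes for $\xi$ outside a fixed interval. The functions $U$, $\partial_\xi U$, $\nabla U$, $\nabla\partial_\xi U$, $w$, $\partial_\xi w$ and $\partial_\xi^2w$ are uniformly continuous and bounded by $C\lambda^{-1/2}$. Moreover $\partial_tU$ and $\nabla^2U$ belong to $L^2$.
\end{lem}

\begin{proof}
Let $\mathcal X$ be the space in Lemma \ref{lem:heat}, and let $n+2<\ell<\infty$. By dominated convergence, $\xi\mapsto F$ is $C^2$ with values in $L^\ell_{t,x}$. Hence the operators $U\mapsto G_\lambda(b\cdot\nabla U)$ on $\mathcal X$ depend on $\xi$ in a $C^1$ way. By (\ref{eq:heat-sup}) their norms are at most $C\lambda^{-1/2}$. A Neumann series gives a solution $U$ which is $C^1$ in $\xi$ with values in $\mathcal X$, and
\begin{equation}\label{eq:Uxi}
\partial_\xi U=G_\lambda\big(\partial_\xi b+\partial_\xi b\cdot\nabla U+b\cdot\nabla\partial_\xi U\big).
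\end{equation}
We also have $\partial_\xi^kw=-\Div G_\lambda\partial_\xi^kF$ for $k\le2$. The bounds now follow from (\ref{eq:heat-sup}), and the last assertion from (\ref{eq:heat-Lp}) and the equation.
\end{proof}

Two quantities will govern the limit $\lambda\to\infty$. The first is
\[
N(t,x)=\int_\R\Big(|\nabla\partial_\xi w|+|\nabla\partial_\xi^2w|+|\nabla^2\partial_\xi U|\Big)\dee\xi,
\]
which dominates $|\nabla w|+|\nabla\partial_\xi w|+|\nabla^2U|$ for all $\xi$. The second is
\[
\Lambda=\lambda\Tr\big(\nabla U(\nabla\phi)^{-1}\big)+\lambda\frac{\partial_\xi w}{\partial_\xi\theta}.
\]
Each of the two terms in $\Lambda$ concentrates on the interfaces as $\lambda\to\infty$. They cancel because the field $(b,-g)$ is divergence free in $(x,\xi)$.

\begin{lem}\label{lem:relax}
As $\lambda\to\infty$, we have $N\to0$ in $L^2\cap L^4$ and $\Lambda\to0$ in $L^1_\loc$.
\end{lem}

\begin{proof}
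The last two terms inside $G_\lambda$ in (\ref{eq:Uxi}) have fixed compact support and are $O(\lambda^{-1/2})$. So each of the three functions in $N$ consists of second derivatives of $G_\lambda(h+o(1))$, where $h$ is fixed and $o(1)$ refers to $L^2\cap L^4$. The first claim follows from Lemma \ref{lem:heat}. The same argument gives
\begin{equation}\label{eq:grad-decay}
\lambda^{1/2}\big(\|\nabla U\|_{L^2}+\|\partial_\xi w\|_{L^2}\big)\to0.
\end{equation}
Since $\partial_\xi w=-\Div G_\lambda b$, we have $\Div U+\partial_\xi w=\Div G_\lambda(b\cdot\nabla U)$. Therefore
\[
|\Lambda|\lesssim\lambda|\Div G_\lambda(b\cdot\nabla U)|+\lambda|\nabla U|^2+\lambda|\partial_\xi w|^2.
\]
By (\ref{eq:heat-Lp}), the first term has $L^2$ norm at most $C\lambda^{1/2}\|\nabla U\|_{L^2}$. We conclude by (\ref{eq:grad-decay}).
\end{proof}

The next lemma supplies the half derivative mentioned in the introduction.

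\begin{lem}\label{lem:half}
Uniformly in $\lambda$ and $z\in\R^n$,
\[
\int\sup_\xi|\nabla w(t,x+z,\xi)-\nabla w(t,x,\xi)|^2\,\dee t\,\dee x\lesssim|z|.
\]
\end{lem}

\begin{proof}
Let $\mu=\Div b$. As $\mu$ is a finite measure and $b$ is bounded, we have $\|P_s\mu\|_{L^1}\lesssim1$ and $\|P_s\mu\|_{L^\infty}\lesssim s^{-1/2}$. Hence $\|P_s\mu\|_{L^2}^2\lesssim s^{-1/2}$. Taking $s=M^{-2}$ and the Fourier transform in $x$, we get
\begin{equation}\label{eq:fourier}
\int_{|k|\leq M}|\hat\mu(t,k,\xi)|^2\,\dee t\,\dee k\,\dee\xi\lesssim M\qquad\text{for all }M>0.
\end{equation}
Now $\nabla\partial_\xi w=-\nabla G_\lambda\mu$. By Young's inequality in time, its Fourier transform has $L^2_t$ norm at most $2|k|^{-1}\|\hat\mu(\cdot,k,\xi)\|_{L^2_t}$. The supremum in $\xi$ is controlled by the $L^2_\xi$ norm of the $\xi$-derivative. Thus, up to a constant, the integral in the statement is at most
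\[
\int\min\big(|z|^2,|k|^{-2}\big)|\hat\mu|^2\lesssim\sum_{l\geq0}4^{-l}|z|^2\cdot\frac{2^l}{|z|}\lesssim|z|.
\]
Here we used (\ref{eq:fourier}) with $M=2^l/|z|$.
\end{proof}

\subsection{Regularization Lemmas}

We now double the variables. Given $h(t,x,\xi)$, we write $h_*=h(t,y,\zeta)$. Set
\[
\bar f_2=1-f_2,\qquad R=\E\big[f_1(\bar f_2)_*\big],\qquad R_0=f_{1,0}(\bar f_{2,0})_*,\qquad D_i=\partial_{x_i}+\partial_{y_i}.
\]
By (\ref{eq:weak}), for each $\Psi\in C^\infty_c(\R^{n+1})$ the process $\langle f_i(t),\Psi\rangle$ agrees almost everywhere with the sum of a stochastic integral and a right-continuous process of finite variation. This sum is adapted, by the usual conditions. Using countably many $\Psi$, we obtain a version of $f_i$ which is weak-$*$ right-continuous with left limits. We work with this version and set $f_i(0-)=f_{i,0}$. For every $t$, both $f_i(t)$ and $f_i(t-)$ are kinetic functions.

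\begin{lem}\label{lem:double}
Let $K(t,x,\xi,y,\zeta)$ have compact support in $[0,T)\times\mathcal O\times\mathcal O$. Suppose that $K$, $\partial_\xi K$, $\partial_\zeta K$ are continuous, and that $\partial_tK$ and the derivatives of $K$ in $(x,y)$ up to second order are integrable. Then
\begin{equation}\label{eq:double}
\begin{aligned}
&\int R_0K(0)+\int R\Big(\partial_tK+\tfrac12D_iD_iK+b\cdot\nabla_xK+b_*\cdot\nabla_yK\Big)\\
&\hspace{1.2in}+\int R\Big(\partial_\xi(SK)+\partial_\zeta(S_*K)\Big)\\
&\qquad=\E\int\Big(\int\partial_\xi K\,\bar f_2(t)\,\dee y\,\dee\zeta\Big)\dee\big(m_1+\tilde f_1g\big)\\
&\qquad\quad+\E\int\Big(\int\partial_\zeta K\,f_1(t-)\,\dee x\,\dee\xi\Big)\dee\big((1-\tilde f_2)g-m_2\big).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Since $\int b\cdot\nabla\Psi=\int\partial_\xi\Psi\,\dee g$, the function $\bar f_2$ satisfies (\ref{eq:weak}) with the measure $(1-\tilde f_2)g-m_2$ on the right.

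For $K=\alpha(t)\Psi_1(x,\xi)\Psi_2(y,\zeta)$, apply It\^o's product rule to $\alpha\langle f_1,\Psi_1\rangle\langle\bar f_2,\Psi_2\rangle$ and take the expectation. The stochastic integrals have bounded integrands and drop out. The continuous covariation contributes $\nabla_x\cdot\nabla_yK$, which combines with the two Laplacians to give $\frac12D_iD_iK$. Common jumps are accounted for by using $\bar f_2(t)$ in one term and $f_1(t-)$ in the other. This proves (\ref{eq:double}) for products.

By (\ref{eq:mass}), both sides are continuous under uniform convergence of $K,\partial_\xi K,\partial_\zeta K$ together with $L^1$ convergence of the other derivatives. The identity therefore extends to smooth $K$, and then by mollification to the stated class.
\end{proof}

The second lemma uses monotonicity in $\xi$ to absorb derivatives of $\psi_\delta$.

\begin{lem}\label{lem:monotone}
Let $\delta\leq\frac14$ and $\Theta=\theta_1(\xi)-\theta_2(\zeta)$, where $\|\theta_i-\mathrm{Id}\|_{C^2}\leq c\leq\frac18$. Let $h_1,h_2:\R\to[0,1]$, with $h_1$ non-increasing and zero on $(1,\infty)$, and $h_2$ non-decreasing and zero on $(-\infty,0)$. For a function $a(\xi,\zeta)$, let $[a]$ be the supremum of $|a|$ over $\{|\Theta|\leq\delta\}$. Then, whenever the derivatives shown are continuous,
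\begin{align}
\Big|\iint\psi_\delta'(\Theta)\,a\,h_1(\xi)h_2(\zeta)\Big|&\lesssim[a]+\min\big([\partial_\xi a],[\partial_\zeta a]\big),\label{eq:M1}\\
\Big|\iint\psi_\delta''(\Theta)\,a\,h_1(\xi)h_2(\zeta)\Big|&\lesssim\delta^{-1}[a]+[\partial_\xi a]+[\partial_\zeta a]+[\partial_\xi\partial_\zeta a].\label{eq:M2}
\end{align}
Moreover, if $a\geq0$, then for every value of the free variable
\begin{equation}\label{eq:M3}
\int\psi'_\delta(\Theta)h_2\,\dee\zeta\geq-Cc,\qquad\int\psi'_\delta(\Theta)\,a\,h_1\,\dee\xi\geq-C\big(c[a]+[\partial_\xi a]\big).
\end{equation}
\end{lem}

\begin{proof}
On $\{|\Theta|\le\delta\}$ we have $|\xi-\zeta|\leq\frac12$. So the double integrals only involve $\xi,\zeta\in[-\frac12,\frac32]$. The functions $k_i=h_i/\theta_i'$ are bounded and have variation at most $C$ on $[-1,2]$. Integrating by parts,
\begin{align*}
\int\psi_\delta'(\Theta)\,a\,h_2\,\dee\zeta&=\int\psi_\delta(\Theta)\,\partial_\zeta(ak_2),\\
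\int\psi_\delta'(\Theta)\,a\,h_1\,\dee\xi&=-\int\psi_\delta(\Theta)\,\partial_\xi(ak_1),\\
\iint\psi_\delta''(\Theta)\,a\,h_1h_2&=-\iint\psi_\delta(\Theta)\,\partial_\xi\partial_\zeta(ak_1k_2),
\end{align*}
where the derivatives on the right are measures. The integral of $\psi_\delta(\Theta)$ in either variable is at most $2$. After expanding the derivatives, this bounds every term in (\ref{eq:M1}) and (\ref{eq:M2}) except $\iint\psi_\delta(\Theta)a\,\dee k_1\dee k_2$, for which we use $\psi_\delta\lesssim\delta^{-1}$. Finally, (\ref{eq:M3}) follows from the first two identities, since $\dee k_2\geq-Cc\,\dee\zeta$ and $\dee k_1\leq Cc\,\dee\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kato}}

\begin{proof}
Put $\gamma_\lambda=\lambda^{-1/2}+\|N\|_{L^2}+\|N\|_{L^4}$. Fix $\lambda$ so large that $\gamma_\lambda\leq1$, $|\nabla U|\le\frac12$, and the $C^2_\xi$ norm of $w$ is at most $\frac18$. Fix also $A\geq1$, and for small $\ep$ let
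\[
\delta=A\ep\le\tfrac14.
\]
We will send $r\to0$, then $\ep\to0$, and finally $A,\lambda\to\infty$. The variable $t$ is often suppressed.

\medskip
\noindent{\bf Step 1 (The test function):}
\medskip

Define
\[
Z=\phi(x,\xi)-\phi(y,\xi),\qquad\Theta=\xi+w^r(x,\xi)-\zeta-w^r(y,\zeta),
\]
\[
K=\varphi(t,x)\,\eta_\ep(Z)\,\psi_\delta(\Theta).
\]
Note that $Z$ does not depend on $\zeta$. Below, $\eta_\ep$ and $\psi_\delta$ and their derivatives are always evaluated at $Z$ and $\Theta$. The support of $K$ lies in $\{|x-y|\leq2\ep\}$, and on this set Lemma \ref{lem:small} gives
\begin{equation}\label{eq:Zxi}
|\partial_\xi Z|\lesssim\lambda^{-1/2}\ep,\qquad|\nabla\eta_\ep\cdot\partial_\xi Z|\lesssim\lambda^{-1/2}\ep^{-n}.
\end{equation}
Every term of (\ref{eq:double}) is carried by $\{\xi\leq1,\ \zeta\geq0\}$, and $|\xi-\zeta|\leq\frac12$ on the support of $K$. We may thus cut $K$ off outside a neighborhood of $[-\frac12,\frac32]^2$ in $(\xi,\zeta)$ without changing any term. Lemma \ref{lem:double} then applies.

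We begin with the right-hand side of (\ref{eq:double}). We have
\[
\partial_\xi K=\varphi\,\eta_\ep\psi_\delta'\,(1+\partial_\xi w^r)+\varphi\,\psi_\delta\nabla\eta_\ep\cdot\partial_\xi Z,\qquad-\partial_\zeta K=\varphi\,\eta_\ep\psi_\delta'\,(1+\partial_\xi w^r)_*.
\]
Use (\ref{eq:Zxi}) and (\ref{eq:M3}), with $c\lesssim\lambda^{-1/2}$ and $a=\eta_\ep(Z)$. This gives the pointwise bounds
\[
\int\partial_\xi K\,\bar f_2(t)\,\dee y\,\dee\zeta\geq-C\lambda^{-1/2},\qquad-\int\partial_\zeta K\,f_1(t-)\,\dee x\,\dee\xi\geq-C\lambda^{-1/2}.
\]
By (\ref{eq:mass}), the terms containing $m_1$ and $m_2$ are bounded below by $-C\lambda^{-1/2}$.

As $r\to0$, the functions $\partial_\xi K$ and $\partial_\zeta K$ converge uniformly to continuous functions. By (\ref{eq:trace}) and (\ref{eq:g-bound}), the terms containing $g$ are therefore equal to
\[
\int R\,\big(g^r\partial_\xi K+g^r_*\partial_\zeta K\big)+o_r(1),
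\]
where $o_r(1)\to0$ as $r\to0$ with the other parameters fixed. Introduce the operator
\[
\Lgen=\partial_t+\tfrac12D_iD_i+b\cdot\nabla_x+b_*\cdot\nabla_y+(S-g^r)\partial_\xi+(S-g^r)_*\partial_\zeta.
\]
We have shown that
\begin{equation}\label{eq:step1}
\int R_0K(0)+\int R\,\Big(\Lgen K+\big(\partial_\xi S+(\partial_\xi S)_*\big)K\Big)\geq-C\lambda^{-1/2}+o_r(1).
\end{equation}

\medskip
\noindent{\bf Step 2 (Cancellations):}
\medskip

The equations (\ref{eq:pdes}) give
\[
\Lgen Z=V+(S-g^r)\partial_\xi Z,\qquad\Lgen\Theta=\lambda(w^r-w^r_*)+(S-S_*)+(e-e_*),
\]
where
\begin{align*}
V&=\lambda\big(U(x,\xi)-U(y,\xi)\big)+\nabla\phi(y,\xi)\big(b(y,\xi)-b(y,\zeta)\big),\\
e&=b\cdot\nabla w^r+(S-g^r)\,\partial_\xi w^r.
\end{align*}
The spatial increment of $b$ has dropped out, and $g^r$ survives only with a small factor. Indeed, (\ref{eq:g-bound}) and Lemma \ref{lem:small} imply
\begin{equation}\label{eq:e}
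\Big\|\sup_\xi|e|\Big\|_{L^1_{t,x}}\lesssim\gamma_\lambda.
\end{equation}
By the chain rule, the function multiplying $R$ in (\ref{eq:step1}) is $\mathcal M+\mathcal E_0+\mathcal E_1+\mathcal E_2$. The main term is
\begin{align*}
\mathcal M&=\eta_\ep\psi_\delta\Big(\partial_t\varphi+\tfrac12\Delta\varphi+b\cdot\nabla\varphi+\varphi\,\partial_\xi S+\varphi\,(\partial_\xi S)_*\Big)\\
&\qquad+\varphi\,\psi_\delta\nabla\eta_\ep\cdot V+\varphi\,\eta_\ep\psi_\delta'\Big(\lambda(w^r-w_*^r)+S-S_*\Big),
\end{align*}
and the errors are
\begin{align*}
\mathcal E_0&=\psi_\delta\Big(\tfrac12\varphi\,\nabla^2\eta_\ep:D_iZ\otimes D_iZ+\partial_i\varphi\,\nabla\eta_\ep\cdot D_iZ+\varphi\,(S-g^r)\nabla\eta_\ep\cdot\partial_\xi Z\Big),\\
\mathcal E_1&=\psi_\delta'\Big(\varphi\,(\nabla\eta_\ep\cdot D_iZ)D_i\Theta+\partial_i\varphi\,\eta_\ep D_i\Theta+\varphi\,\eta_\ep(e-e_*)\Big),\\
\mathcal E_2&=\tfrac12\psi_\delta''\,\varphi\,\eta_\ep|D\Theta|^2.
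\end{align*}
Here
\[
D_iZ=\partial_iU(x,\xi)-\partial_iU(y,\xi),\qquad D\Theta=\nabla w^r(x,\xi)-\nabla w^r(y,\zeta).
\]
The first term of $\mathcal E_0$ is the second order commutator of \cite{PS} for the diffusion coefficients $\partial_i\phi$.

\medskip
\noindent{\bf Step 3 (Error estimates):}
\medskip

For $h(t,x,y)\geq0$, let $\av{h}$ be the integral of $\ep^{-n}h$ over the set where $(t,x)\in\supp\varphi$ and $|x-y|\leq2\ep$. Put
\[
Y=\ep^{-1}\sup_\xi|DZ|,\qquad\mathcal N=N^r(x)+N^r(y).
\]
Writing increments as integrals of gradients along segments, we find
\begin{equation}\label{eq:averages}
\av{Y^2+\mathcal N^2}\lesssim\gamma_\lambda^2,\qquad\av{\mathcal N^4}+\ep^{-4}\av{\sup_\xi|w^r(x,\xi)-w^r(y,\xi)|^4}\lesssim1.
\end{equation}
Moreover $D\Theta$, $\partial_\xi D\Theta$ and $\partial_\zeta D\Theta$ are bounded by $\mathcal N$, and $\partial_\xi\partial_\zeta D\Theta=0$.

For $\mathcal E_0$ we use $0\le R\leq1$ and $\int\psi_\delta\,\dee\zeta\leq2$, together with (\ref{eq:g-bound}) and (\ref{eq:Zxi}). This yields
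\[
\Big|\int R\,\mathcal E_0\Big|\lesssim\av{Y^2+Y}+\lambda^{-1/2}\lesssim\gamma_\lambda.
\]

For $\mathcal E_1$ and $\mathcal E_2$ we apply Lemma \ref{lem:monotone} at fixed $(\omega,t,x,y)$, with $h_1=f_1$ and $h_2=\bar f_2$. In (\ref{eq:M1}) we use the $\xi$-derivative for the term $\eta_\ep e_*$, and the $\zeta$-derivative for all the others. In this way $e$ is never differentiated. With (\ref{eq:Zxi}) and (\ref{eq:e}), we obtain
\[
\Big|\int R\,\mathcal E_1\Big|\lesssim\av{Y\mathcal N+\mathcal N}+\gamma_\lambda\lesssim\gamma_\lambda.
\]
Similarly, (\ref{eq:M2}) with $a=\ep^n\eta_\ep|D\Theta|^2$ gives
\[
\Big|\int R\,\mathcal E_2\Big|\lesssim\delta^{-1}\av{[D\Theta]^2}+\av{\mathcal N^2}.
\]
If $|\Theta|\leq\delta$, then $|\xi-\zeta|\leq2\delta+2|w^r(x,\xi)-w^r(y,\xi)|$. Consequently
\[
[D\Theta]\leq\sup_\xi|\nabla w^r(x,\xi)-\nabla w^r(y,\xi)|+2\mathcal N\Big(\delta+\sup_\xi|w^r(x,\xi)-w^r(y,\xi)|\Big).
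\]
The bound in Lemma \ref{lem:half} is preserved by mollification. Together with (\ref{eq:averages}), it shows that $\av{[D\Theta]^2}\lesssim\ep+\delta^2$. Since $\ep/\delta=1/A$, we arrive at
\begin{equation}\label{eq:step3}
\int R_0K(0)+\int R\,\mathcal M\geq-C\Big(\gamma_\lambda+\frac1A+\delta\Big)+o_r(1).
\end{equation}

\medskip
\noindent{\bf Step 4 (Passing to the diagonal):}
\medskip

The left-hand side of (\ref{eq:step3}) depends on $r$ only through $w^r$, which converges uniformly to $w$. We send $r\to0$, so that from now on $\Theta=\theta-\theta_*$.

Replace $(y,\zeta)$ by the variables $(z,s)$ defined by
\[
y=x-\ep z,\qquad\Theta=\delta s,\qquad\dee y\,\dee\zeta=\frac{\ep^n\delta}{(\partial_\xi\theta)_*}\,\dee z\,\dee s.
\]
Only $|z|\leq2$ and $|s|\leq1$ contribute. For fixed $(t,z,s)$, the map $(x,\xi)\mapsto(y,\zeta)$ is a translation in $x$, and satisfies $\frac12\leq\partial\zeta/\partial\xi\leq2$. It converges uniformly to the identity as $\ep\to0$. By Lemma \ref{lem:composition},
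\[
R\to\varrho,\qquad R_0\to\varrho_0,\qquad(\partial_\xi S)_*\to\partial_\xi S\qquad\text{in }L^1_\loc.
\]
By Lemma \ref{lem:small}, the limits
\[
\frac Z\ep\to\nabla\phi\,z,\qquad\frac{U(x,\xi)-U(y,\xi)}\ep\to\nabla U\,z,\qquad(\partial_\xi\theta)_*\to\partial_\xi\theta
\]
hold uniformly. Next, $A\ep s=w(x,\xi)-w(y,\xi)+\theta(y,\xi)-\theta(y,\zeta)$ and $\nabla w\in L^2$. Hence
\begin{equation}\label{eq:d}
\frac{\xi-\zeta}\ep\to d:=\frac{As-\nabla w\cdot z}{\partial_\xi\theta}\qquad\text{in }L^2_\loc.
\end{equation}
The function $\partial_\xi b$ is bounded and belongs to $L^1_{t,x}(C_\xi)$. So the mean of $\partial_\xi b(y,\cdot)$ between $\zeta$ and $\xi$ converges boundedly and in measure to $\partial_\xi b(x,\xi)$. Since also $w-w_*=\delta s-(\xi-\zeta)$, we deduce from (\ref{eq:d}) that
\[
\frac V\ep\to\lambda\nabla U\,z+d\,\nabla\phi\,\partial_\xi b,\qquad\frac{w-w_*}\delta\to s-\frac dA\qquad\text{in }L^2_\loc.
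\]

It remains to integrate these limits in $(z,s)$. Let $J=(\partial_\xi\theta\,\det\nabla\phi)^{-1}$ and $\dee\nu=\dee z\,\dee s/\partial_\xi\theta$. Integration by parts gives
\begin{align*}
\int\eta(\nabla\phi\,z)\psi(s)\,\dee\nu&=J,\\
\int\nabla\eta(\nabla\phi\,z)\cdot(\nabla U\,z)\,\psi(s)\,\dee\nu&=-J\Tr\big(\nabla U(\nabla\phi)^{-1}\big),\\
\int\nabla\eta(\nabla\phi\,z)\cdot(\nabla\phi\,\partial_\xi b)\,d\,\psi(s)\,\dee\nu&=J\,\frac{\partial_\xi b\cdot\nabla w}{\partial_\xi\theta},\\
\int\eta(\nabla\phi\,z)\psi'(s)\Big(s-\frac dA\Big)\dee\nu&=-J\,\frac{\partial_\xi w}{\partial_\xi\theta}.
\end{align*}
In the third line, the large term $As$ contributes nothing because $\int\nabla\eta=0$.

Finally, consider the term $\int R\,\varphi\,\eta_\ep\psi_\delta'(S-S_*)$. If $S$ is smooth, then $(S-S_*)/\delta\to(\nabla S\cdot z+d\,\partial_\xi S)/A$, and the term converges to $-\int\varrho J\varphi\,\partial_\xi S/\partial_\xi\theta$. For fixed $R$, both the term and this limit are linear in $S$. Both are bounded by $C\|\bar S\|_{L^1}$, the former by (\ref{eq:M1}). By density in $L^1_{t,x}(C^1_\xi)$, the limit holds for our $S$ as well.

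Sending $\ep\to0$ in (\ref{eq:step3}), we conclude that
\begin{equation}\label{eq:step4}
\begin{aligned}
&\int\varrho_0J(0)\varphi(0)+\int\varrho J\Big(\partial_t\varphi+\tfrac12\Delta\varphi+b\cdot\nabla\varphi+\varphi\,\partial_\xi S\Big(2-\frac1{\partial_\xi\theta}\Big)\Big)\\
&\hspace{1in}+\int\varrho J\varphi\Big(\frac{\partial_\xi b\cdot\nabla w}{\partial_\xi\theta}-\Lambda\Big)\geq-C\Big(\gamma_\lambda+\frac1A\Big).
\end{aligned}
\end{equation}

\medskip
\noindent{\bf Step 5 (Relaxation):}
\medskip

The left-hand side of (\ref{eq:step4}) does not depend on $A$, so we may send $A\to\infty$. Now let $\lambda\to\infty$. By Lemma \ref{lem:small}, $J$ and $\partial_\xi\theta$ converge uniformly to $1$. By Lemma \ref{lem:relax}, $\gamma_\lambda\to0$, and $\nabla w$ and $\Lambda$ tend to zero in $L^1_\loc$. Since $\varrho$ is bounded and vanishes for $\xi\notin[0,1]$, we obtain (\ref{eq:kato}).
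\end{proof}

\begin{remark}
Both restrictions on $\delta$ are used. Our bound on the It\^o term $\mathcal E_2$ is $\ep/\delta$, so we cannot send $\delta\to0$ first. The term containing $b(y,\xi)-b(y,\zeta)$ has size $\delta/\ep$, so we cannot send $\ep\to0$ first. With the ratio fixed, the limit of the second term can be computed, and it does not depend on the ratio.
\end{remark}

\section{Well-Posedness}\label{sec:wp}

We return to the original coefficients, without the cutoff.

\subsection{Uniqueness}

\begin{prop}\label{prop:unique}
Let $\kappa=0$. There is at most one generalized solution with data $\1_{\xi<u_0}$, and it has the form $\1_{\xi<u}$.
\end{prop}

\begin{proof}
Let $f_1,f_2$ be two such solutions, possibly equal. Then $\varrho_0=0$, and $\rho=\int\varrho\,\dee\xi$ takes values in $[0,1]$. Theorem \ref{thm:kato} implies
\[
\int\rho\,\Big(\partial_t\varphi+\tfrac12\Delta\varphi+\|b\|_{L^\infty}|\nabla\varphi|+\bar S\varphi\Big)\geq0.
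\]
By truncation, this extends to non-negative $\varphi$ that are Schwartz functions of $x$. Let $\varphi_0\in C_c^\infty$ be a probability density, and approximate $\varphi(\tau)=\1_{\tau\le t}P_{t-\tau}\varphi_0$. Taking the supremum over a countable dense set of $\varphi_0$, we find for almost every $t$
\[
\|\rho(t)\|_{L^\infty}\lesssim\int_0^t\Big((t-\tau)^{-1/2}+\|P_{t-\tau}\bar S(\tau)\|_{L^\infty}\Big)\|\rho(\tau)\|_{L^\infty}\dee\tau.
\]
We have $\|P_\tau\|_{L^p\to L^\infty}\lesssim\tau^{-n/2p}$. By H\"older's inequality, the integral of the kernel above over $[t-h,t]$ is therefore at most $C(h^{1/2}+h^{1-1/q-n/2p})$. By (H3$'$) this is small with $h$, uniformly in $t$. Hence $\rho$ vanishes on successive intervals of a fixed length, and so on all of $[0,T]$.

Thus $f_1(1-f_2)=0$ almost everywhere. Taking $f_1=f_2$ shows that each solution takes only the values $0$ and $1$. By monotonicity, $f_i=\1_{\xi<u_i}$ with $u_i=\int_0^1f_i\,\dee\xi$. The identity now says that $u_1\leq u_2$, and equality follows by symmetry.
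\end{proof}

\subsection{Stability}

Equation (\ref{eq:weak}) is linear in $f$. The only difficulty in passing to a weak limit is the product $\tilde fg$, and here we use the noise a second time. Let $\ell=n+3$, and for a compact set $Q$ write
\[
\|H\|_Q=\Big\|\sup_\xi\1_Q\big(|H|+|\partial_\xi H|\big)\Big\|_{L^\ell_{t,x}}.
\]

\begin{lem}\label{lem:product}
Let $f$ be a generalized solution with $\kappa\in[0,1]$, and let $\Psi\in C_c^\infty([0,T)\times\R^{n+1})$ have support $Q$. For every field $H$ which satisfies (H1) and has bounded divergence,
\begin{equation}\label{eq:product}
\E\Big|\int f\,\Psi\Div H\Big|\leq C\|H\|_Q.
\end{equation}
The constant depends only on $\Psi$, $\|b\|_{L^\infty}$, and the local masses of $|g|$ and $\bar S$.
\end{lem}

\begin{proof}
Write $\Psi\Div H=\Div(\Psi H)-\nabla\Psi\cdot H$. The second term obeys (\ref{eq:product}). Mollifying $\Psi H$, we see that it suffices to bound $\E|\int f\Div\hat H|$ for smooth $\hat H$ supported near $Q$ and satisfying
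\[
\sup_\xi\big(\|\hat H\|_{L^\ell_{t,x}}+\|\partial_\xi\hat H\|_{L^\ell_{t,x}}\big)\lesssim\|H\|_Q.
\]
Let $v$ solve
\[
\partial_tv+(\tfrac12+\kappa)\Delta v=-\Div\hat H,\qquad v|_{t=T}=0.
\]
Then $v$ is smooth, and it vanishes for $t$ near $T$ and for large $|\xi|$. After rescaling $x$, Lemma \ref{lem:heat} with $\lambda=0$ gives, uniformly in $\kappa$,
\[
\|v\|_{L^\infty}+\|\partial_\xi v\|_{L^\infty}+\|\nabla v\|_{L^2}\lesssim\|H\|_Q.
\]
Test (\ref{eq:weak}) with $\beta(x)v$, where $\beta\in C_c^\infty$ equals $1$ on the support of $\hat H$. This expresses $\int f\Div\hat H$ as a sum of terms which involve only $v$, $\partial_\xi v$ and $\nabla v$. Each is bounded in $L^1(\Omega)$ by the three norms above. We use It\^o's isometry for the stochastic integral, and (\ref{eq:mass}) for the term with $m$.
\end{proof}

\begin{remark}\label{rem:trace}
Any bounded $f$ which satisfies (\ref{eq:product}) also satisfies condition (i) of Definition \ref{def:sol}. Indeed, taking $H=F^r-F^{r'}$ shows that $\int\Psi fg^r$ converges in $L^1(\Omega)$, and hence so does $\int\Psi f^r\dee g$. Products of bounded random variables with test functions span a dense subspace of $L^1(\P\otimes|g|)$, so $f^r$ converges weak-$*$. The proof of (\ref{eq:product}) used nothing about $m+\tilde fg$ except that its total variation has locally finite expectation. In this sense (i) is not an additional assumption.
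\end{remark}

\begin{prop}\label{prop:stable}
Let $(F,S)$ and $(F_j,S_j)$ satisfy (H1), (H2) and (H3$\,'$). Assume that the bounds in (H1) and (H2) and the local $L^1$ norms of $\bar S_j$ are uniform in $j$, and that
\[
F_j\to F,\quad S_j\to S,\quad\partial_\xi S_j\to\partial_\xi S,\quad u_{0,j}\to u_0\qquad\text{in }L^1_\loc.
\]
Let $u_j$ be entropy solutions to (\ref{eq:balance}) with these data and with viscosities $\kappa_j\to0$. Then the limiting problem has an entropy solution $u$, and $u_j\to u$ in $L^1(\Omega\times[0,T]\times B)$ for every ball $B$.
\end{prop}

\begin{proof}
The derivatives $\partial_\xi^2F_j$ are uniformly bounded, so interpolation in $\xi$ gives $\|F_j-F\|_Q\to0$ for each compact $Q$. In particular $b_j\to b$ in $L^1_\loc$.

Let $f_j=\1_{\xi<u_j}$. The constants in (\ref{eq:mass}) and (\ref{eq:product}) are uniform in $j$. Along a subsequence, $f_j$ converges weak-$*$ to a progressively measurable process $f$ with values in the kinetic functions. We may also assume that $\int\Psi\,\dee m_j$ converges weakly in $L^2(\Omega)$ for each $\Psi\in C_c$. The limit is positive and linear in $\Psi$, so it is given by a random Radon measure $m\geq0$. The stochastic integral is a bounded linear map, and hence is weakly continuous. We can therefore pass to the limit, weakly in $L^2(\Omega)$, in every term of (\ref{eq:weak}) except the one with $\tilde f_jg_j$.

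By weak lower semicontinuity, $f$ satisfies (\ref{eq:product}). So $\tilde f$ exists, by Remark \ref{rem:trace}. Apply (\ref{eq:product}) to $f_j$ with $H=F_j^{r'}-F^r$, and to $f$ with $H=F^{r'}-F^r$. Sending $r'\to0$ and using (\ref{eq:trace}), we get
\begin{align*}
\E\Big|\int\Psi\tilde f_j\,\dee g_j-\int\Psi f_jg^r\Big|&\leq C\|F_j-F^r\|_Q,\\
\E\Big|\int\Psi\tilde f\,\dee g-\int\Psi fg^r\Big|&\leq C\|F-F^r\|_Q.
\end{align*}
For fixed $r$, the random variables $\int\Psi f_jg^r$ converge weakly to $\int\Psi fg^r$. Letting $j\to\infty$ and then $r\to0$, we see that the uniformly bounded random variables $\int\Psi\tilde f_j\,\dee g_j$ converge weakly to $\int\Psi\tilde f\,\dee g$. Hence $f$ is a generalized solution with data $\1_{\xi<u_0}$.

By Proposition \ref{prop:unique}, $f=\1_{\xi<u}$ and the whole sequence converges. Finally,
\[
\E\int_0^T\!\!\int_B|u_j-u|=\E\int_0^T\!\!\int_B\int_0^1\big(f_j+f-2f_jf\big)\to0.\qedhere
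\]
\end{proof}

\subsection{Existence and Proofs of Theorems \ref{thm:main}--\ref{thm:transport}}\label{sec:existence}

Let $\kappa>0$. The substitution $v(t,x)=u(t,x+W_t)$ turns (\ref{eq:balance}) into the random parabolic equation
\begin{equation}\label{eq:viscous}
\partial_tv+\Div\big(F(t,x+W_t,v)\big)=S(t,x+W_t,v)+\kappa\Delta v.
\end{equation}
If $\bar S$ is bounded, Picard iteration in Duhamel's formula gives a unique bounded solution, adapted to the filtration of $W$. We call the corresponding $u$ the {\it mild solution}.

Now mollify $u_0$ in $x$, and mollify $F$ and $S$ in $(t,x)$ after extending them by zero in time. This preserves (H1), (H2) and (H3$'$) with uniform bounds, and makes $\bar S$ bounded. For such data, classical parabolic theory \cite{LSU} applies to (\ref{eq:viscous}) for each path of $W$. The gradient $\nabla v$ is bounded, and $\partial_tv$ and $\nabla^2v$ are locally integrable to every finite power. Since $0$ and $1$ are solutions, the maximum principle gives $0\leq v\leq1$. If $S=0$, the contraction (\ref{eq:contraction}) holds.

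Apply the chain rule and It\^o's formula to
\[
\int_{\R^n}\int_{-\infty}^{v(t,x)}\Psi(t,x+W_t,\xi)\,\dee\xi\,\dee x.
\]
The result is (\ref{eq:weak}) for $f=\1_{\xi<u}$, with $m=\kappa|\nabla u|^2\delta_{\xi=u}$. So for mollified data the mild solution is an entropy solution.

Finally, let $\kappa$ and the mollification parameter tend to zero. Propositions \ref{prop:stable} and \ref{prop:unique} give the following.

\begin{thm}\label{thm:balance}
Assume (H1), (H2) and (H3$\,'$), and let $\kappa=0$. For each measurable $u_0:\R^n\to[0,1]$, equation (\ref{eq:balance}) has exactly one entropy solution. It is adapted to the filtration of $W$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $S=0$ in Theorem \ref{thm:balance}. The approximations above satisfy (\ref{eq:contraction}), and mollification does not increase its right-hand side. The inequality passes to the limit by Fatou's lemma, along a subsequence that converges almost everywhere.
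\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Fix $j$ with $\kappa_j>0$. Let $v$ solve (\ref{eq:viscous}) with data $(F_j,u_{0,j})$, and let $\hat v$ solve it with mollified data $(\hat F,\hat u_0)$. In the norm $\|h\|=\int e^{-|x|}|h|\,\dee x$, Duhamel's formula gives
\[
\|(v-\hat v)(t)\|\leq C_j\|u_{0,j}-\hat u_0\|+C_j\int_0^t\frac{\|(v-\hat v)(\tau)\|+E(\tau)}{(t-\tau)^{1/2}}\,\dee\tau,
\]
where $E(\tau)=\|\sup_{\xi\in[0,1]}|F_j-\hat F|(\tau,\cdot+W_\tau,\xi)\|$. As the mollification is removed, $E\to0$ in $L^1_t$ for each path. By Gr\"onwall's lemma, $\hat v\to v$ in $L^1_\loc$. In particular $0\le v\le1$, and so the convergence also holds in expectation.

For each such $j$, we may therefore mollify $F_j$ and $u_{0,j}$ so finely that the data and the solution change by at most $1/j$ in $L^1$ on the ball of radius $j$. After this replacement every $u_j$ is an entropy solution, and Proposition \ref{prop:stable} applies.
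\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transport}]
Let $M$ bound $u_0$ and any solutions under consideration. Choose $\beta\in C_c^\infty(\R)$ equal to $1$ near $[-M,M]$, and set
\[
F=\beta(\xi)\int_0^\xi b(t,x,\zeta)\,\dee\zeta,\qquad S=\Div_xF.
\]
For solutions with values in $[-M,M]$, equation (\ref{eq:transport}) is (\ref{eq:balance}) with these coefficients and $\kappa=0$. After an affine change of $\xi$ taking $[-M,M]$ to $[0,1]$, conditions (H1), (H2) and (H3$'$) hold. The result follows from Theorem \ref{thm:balance}.
\end{proof}

\section{Appendix}

\begin{lem}\label{lem:heat}
Let $\mathcal X$ be the space of functions $v$ on $[0,T]\times\R^n$ such that $v$ and $\nabla v$ are bounded and uniformly continuous. If $n+2<\ell\le\infty$, then $G_\lambda$ is bounded from $L^\ell_{t,x}$ to $\mathcal X$. Uniformly in $\lambda\geq0$,
\begin{align}
\lambda\|G_\lambda h\|_{L^\infty}+\lambda^{1/2}\|\nabla G_\lambda h\|_{L^\infty}&\leq C\|h\|_{L^\infty},\label{eq:heat-sup}\\
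\lambda^{1/2}\|\nabla G_\lambda h\|_{L^\ell}+\|\nabla^2G_\lambda h\|_{L^\ell}&\leq C_\ell\|h\|_{L^\ell},\qquad1<\ell<\infty.\label{eq:heat-Lp}
\end{align}
For each fixed $h\in L^\ell$, the left-hand side of (\ref{eq:heat-Lp}) tends to zero as $\lambda\to\infty$.
\end{lem}

\begin{proof}
For $\ell>n+2$, the heat kernel and its gradient belong to $L^{\ell'}([0,T]\times\R^n)$, where $\ell'$ is the conjugate exponent. This gives the first assertion. Young's inequality gives (\ref{eq:heat-sup}), and the same bound in $L^\ell$.

The estimate $\|\nabla^2G_0h\|_{L^\ell}\le C_\ell\|h\|_{L^\ell}$ is the Calder\'on--Zygmund inequality for the heat equation \cite[Chapter IV]{LSU}. It extends to all $\lambda$ because $G_\lambda h=G_0(h-\lambda G_\lambda h)$. If $h$ is smooth and compactly supported, we may put the derivatives on $h$, and the left-hand side of (\ref{eq:heat-Lp}) is $O(\lambda^{-1/2})$. The last assertion follows by density.
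\end{proof}

\begin{lem}\label{lem:composition}
Let $\Phi_\ep:\R^k\to\R^k$ be Borel maps which converge uniformly to the identity. Suppose that $|\Phi_\ep^{-1}(E)|\leq C|E|$ for all Borel sets $E$. Then $h\circ\Phi_\ep\to h$ in $L^1_\loc$ for every $h\in L^1_\loc$.
\end{lem}

\begin{proof}
It is enough to consider $h\in L^1$. The operators $h\mapsto h\circ\Phi_\ep$ are uniformly bounded on $L^1$, and they converge to the identity on the dense subspace $C_c$.
\end{proof}

\end{document}
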